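# Chirality Change on the Quintic, With and Without Fivebranes

Claude

*Autonomous unpublished manuscript*

We prove that the standard embedding of the $E_8\times E_8$ heterotic string on a general quintic is connected to vacua with every generation number from 0 to 105. The paths consist of small instanton transitions between stable $SU(3)$ bundles. One of them ends on a three-generation bundle with $c_2(V)=c_2(TX)$. We also construct chirality changing transitions which involve no fivebrane at any stage: bundles with 100 and with 10 generations degenerate to the same Hermitian Yang–Mills connection, singular at 90 points. The results concern the classical supersymmetry and anomaly conditions.

## 1. Introduction

The net number of generations of a heterotic compactification is an index, so it is constant in any smooth family of gauge bundles. Kachru and Silverstein [1] gave evidence that it can jump when an instanton shrinks onto a curve and leaves the boundary as a fivebrane. Their argument used a K3 fibration and did not construct the bundle left behind. They also raised the questions of what lies beyond pointlike singularities, and of how models on a fixed manifold are connected.

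Individual transitions on elliptic threefolds, with bundles on both sides, were constructed by Ovrut, Pantev and Park [2]; see also [3,4]. Fivebranes have been absorbed into monad bundles on the quintic in the study of conifold transitions [5]. Douglas and Zhou [6] connected quintic models with different generation numbers through nonsupersymmetric configurations. They left open whether a supersymmetric path exists, in particular between their rank four models with 100 and 90 generations. Pointlike bundle singularities were studied in [7,8]. In [8] they accompany a transition from $E_6$ to $E_7$ which ends on a singular sheaf.

In this paper we connect a whole range of generation numbers on one manifold, and we find smooth bundles on both sides of a pointlike singularity. The terms used in the following statement are defined in §2.1.

**Theorem.** *Let $X$ be a smooth quintic threefold.*

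*(a) If $X$ contains four disjoint lines, the standard embedding is connected to an $SU(3)$ vacuum with $m$ generations for every integer $0\le m\le105$.*

*(b) If $X$ contains two disjoint lines, the standard embedding is connected to a vacuum without fivebranes whose bundle is stable of rank three, with $c_1=0$, $c_2=c_2(TX)$ and $c_3=-6$.*

*(c) Deformations of $TX$ admit pointlike transitions to stable $SU(3)$ bundles with 10 and with 35 generations. No fivebranes are present before, during or after these transitions.*

*(d) The two rank four models of Douglas and Zhou are connected.*

A general quintic contains 2875 disjoint lines [9], so all four parts apply to it. In (a)–(c) the bundle is stable throughout, as is its reflexive limit at each transition. The perturbative gauge group therefore stays $E_6\times E_8$. Three-generation bundles are known on quotients of the quintic [10], but we know of no earlier example of a bundle as in (b) on the quintic itself. The monad survey in [11] found none.

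In §2 we define the transitions and give two ways of producing them. In §3 we prove (a), (b) and (d), and in §4 we prove (c). We discuss the scope of the results in §5.

## 2. Singular Bundles and Chirality Change

### 2.1. Vacua and Transitions

Let $X=\{G=0\}\subset\mathbf P^4$, with hyperplane class $H$. Then $\mathrm{Pic}\,X=\mathbf ZH$, $H^3=5$, $c_2(TX)=10H^2$, and line bundles on $X$ have no $H^1$ or $H^2$. Stability will always mean slope stability.

A *vacuum* is a pair $(V,Z)$. Here $V$ is a stable bundle with trivial determinant, and $Z$ is an effective algebraic 1-cycle, wrapped by fivebranes, with
$$c_2(V)+[Z]=c_2(TX).$$
The hidden $E_8$ is unbroken. The standard embedding is $(TX,0)$. For any sheaf put $N=-\chi$. For the bundle of a vacuum,
$$N(V)=h^1(V)-h^1(V^*)=-\tfrac12c_3(V),\qquad N(TX)=100 .$$
Since $V$ and $V^*$ give equivalent $E_8$ backgrounds, the generation number is $|N|$.

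A *degeneration to $(R,\Gamma)$* is a flat family $\mathcal F_t$ with the following properties:

- For $t\ne0$, $\mathcal F_t$ is a bundle with trivial determinant.
- $\mathcal F_0$ is torsion free, and $R=\mathcal F_0^{**}$ is stable.
- $\Gamma$ is the 1-cycle of $Q=R/\mathcal F_0$.

Stability is an open condition [12], so $\mathcal F_t$ is stable for small $t$. Flatness gives, as in [2],
$$c_2(\mathcal F_t)=c_2(R)+[\Gamma],\qquad N(\mathcal F_t)=N(R)+\chi(Q).\tag{2.1}$$

The gauge theory meaning of this definition is supplied by the continuity theorem of Greb, Sibley, Toma and Wentworth [13]. Up to gauge transformations, the Hermitian Yang–Mills connections on $\mathcal F_t$ converge smoothly away from $\Gamma\cup\mathrm{Sing}\,R$. The limit is the admissible Hermitian Yang–Mills connection on $R$, and the lost Yang–Mills energy is carried by the cycle $\Gamma$.

If $R$ is a bundle, the degeneration is a *small instanton transition* between $(\mathcal F_t,Z)$ and $(R,Z+\Gamma)$. Two degenerations to the same pair $(R,0)$ form a *pointlike transition*. Two vacua are *connected* if they are joined by finitely many transitions, deformations of $V$ through stable bundles, and deformations of $Z$ through effective cycles.

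We will often move fivebranes in the following way. The intersection of $X$ with hypersurfaces of degrees $a$ and $b$, which we call an $(a,b)$ curve, deforms into any sum of $ab$ plane sections.

Two standard facts will be used repeatedly.

*Hoppe's criterion* [14]. A rank $r$ bundle $V$ with $c_1=0$ is stable if $H^0(\Lambda^kV^*)=0$ for $0<k<r$. A rank three reflexive sheaf $R$ with $c_1=0$ is stable if $H^0(R)=H^0(R^*)=0$. By Serre duality, the second condition says that $H^3(R)=0$.

*The dimension count.* Take an affine space of bundle maps $B\to C$ whose differences span $\mathrm{Hom}(B_y,C_y)$ at each point $y$ of a variety. Its general member has maximal rank outside a set of codimension at least $|\mathrm{rk}\,B-\mathrm{rk}\,C|+1$.

### 2.2. Emission and Absorption

**Lemma 1.** *Let $B,C$ be bundles with $\det B\cong\det C$, and let $g:B\to C$ be onto. Suppose $f_0:B\to C$ has stable kernel $R$, and cokernel $L$ of dimension at most one. Then the kernels $V_t$ of $f_t=(1-t)f_0+tg$ degenerate to $(R,\Gamma)$, where $\Gamma$ is the 1-cycle of $L$. Moreover*
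$$N(R)=N(V_t)-\chi(L).$$

*Proof.* Remove the finitely many $t\neq0$ for which $f_t$ is not onto. Let $\mathcal F,\mathcal I,\mathcal L$ be the kernel, image and cokernel of the resulting family of maps. The first two have no $t$-torsion, so they are flat. Restriction to $t=0$ gives
$$0\to\mathcal F_0\to B\to\mathcal I_0\to0,\qquad 0\to\ker(t|_{\mathcal L})\to\mathcal I_0\to C .$$
Hence $R/\mathcal F_0=\ker(t|_{\mathcal L})$. Since $R$ is reflexive, $R=\mathcal F_0^{**}$. At the generic point of each curve in its support, $\mathcal L$ has finite length. There $\ker t$ and $\mathrm{coker}\,t=L$ have equal length, which identifies the cycle. Finally, $\chi(R)=\chi(B)-\chi(C)+\chi(L)$. ∎

For the reverse process we use a version of the ADHM monad [15].

**Lemma 2.** *Let $W$ be a stable bundle with trivial determinant, and let $E$ be a rank two bundle with $\det E=\mathcal O(e)$. Let $\sigma\in H^0(E)$ vanish on a curve $\Gamma$ of degree $d$. Suppose that $\varphi:W\to\mathcal O(k)$ and $\psi:\mathcal O(k-e)\to W$ have no zeros on $\Gamma$, and that $\varphi\psi=0$. Then the cohomology sheaves $\mathcal F_t$ of*
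$$\mathcal O(k-e)\xrightarrow{(t\psi,\ \sigma)}W\oplus E(k-e)\xrightarrow{(\varphi,\ \sigma\wedge)}\mathcal O(k)\tag{2.2}$$
*form a degeneration to $(W,\Gamma)$, and*
$$N(\mathcal F_t)=N(W)+d\,(k-e/2).$$

*Proof.* The right map is onto. The left map is injective as a map of sheaves for every $t$, so the family is flat. For $t\ne0$ the left map has no zeros, so $\mathcal F_t$ is a bundle. The Koszul complex of $\sigma$ gives
$$\mathcal F_0=\ker\big(W\oplus I_\Gamma(k)\to\mathcal O(k)\big)=\ker\big(W\to\mathcal O_\Gamma(k)\big).$$
By adjunction $\omega_\Gamma=\mathcal O_\Gamma(e)$, so $\chi(\mathcal O_\Gamma(k))=d(k-e/2)$. Now apply (2.1). ∎

## 3. The Web on the Quintic

### 3.1. Monads

A *type* $(b;c)$ of rank $r$ is a pair of bundles $B=\bigoplus\mathcal O(b_i)$ and $C=\bigoplus\mathcal O(c_j)$ with
$$1\le b_i\le c_j\ \text{ for all }i,j,\qquad \textstyle\sum b_i=\sum c_j,\qquad \mathrm{rk}\,B-\mathrm{rk}\,C=r .$$
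We list the $b_i$ in increasing order and write multiplicities as exponents. For $r\ge3$ a general map $f:B\to C$ is onto. Its kernel $V$ has $c_2=nH^2$, where
$$n=\tfrac12\Big(\sum c_j^2-\sum b_i^2\Big)\ge0,\qquad N=\tfrac56\Big(\sum c_j^3-\sum b_i^3\Big).$$

The stability of general bundles of this kind is known [16]. We need it for special maps as well, and obtain it by the argument of Bohnhorst and Spindler [17]. Put $Y=X$ if $r=3$, and $Y=\mathbf P^4$ if $r=4$.

**Lemma 3.** *Let $r=3$, or let $r=4$ with all $c_j\le4$. If $f$ is onto everywhere on $Y$, then $V$ is stable on $X$.*

*Proof.* Consider the resolution
$$0\to S^kC^*\to S^{k-1}C^*\otimes B^*\to\cdots\to\Lambda^kB^*\to\Lambda^kV^*\to0 .$$
The bundle $\Lambda^kB^*$ has no sections, and line bundles have no intermediate cohomology. So $H^0(\Lambda^kV^*)=0$ on $X$ for $k=1,2$. If $r=4$, the same argument on $\mathbf P^4$ applies to $\Lambda^3V^*=V$, and shows that $H^0(B)\to H^0(C)$ is injective there. All degrees are below five, so this map is unchanged by restriction to $X$. Hoppe's criterion now applies. ∎

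For a fixed type, the surjections with stable kernel form a Zariski open subset of a vector space, which is connected. If $n\le10$, we add $10-n$ plane sections to any such kernel and call the result *the vacuum of that type*. Adding an equal summand to $B$ and $C$ does not change this vacuum, because a general map then has a unit entry and the summand cancels.

**Proposition 4.** *Every rank three type with $n\le10$ is connected to $(1^6;2^3)$. Every rank four type with $n\le10$ and all $c_j\le4$ is connected to $(1^8;2^4)$, and so is the type $(1^5;5)$.*

*Proof.* Suppose $B=B'\oplus\mathcal O(b)$ and $C=C'\oplus\mathcal O(c)$, where $2\le b<c$ and $b_i\le b\le c_j$ for all $i,j$. Let $\Gamma=\{u=q=0\}$ be a $(1,c-b)$ curve. Choose general maps $A:B'\to C'$ and $z:B'\to\mathcal O(c-1)$. By the dimension count, $A$ is onto on $Y$, and $(A,z)$ is onto on $Y\cap\{q=0\}$. Define
$$f_0=\begin{pmatrix}A&0\\ uz&q\end{pmatrix}:B\to C,\qquad f'=\begin{pmatrix}A&0\\ z&q\end{pmatrix}:B'\oplus\mathcal O(b-1)\to C'\oplus\mathcal O(c-1).$$
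Then $f'$ is onto on $Y$, and on $X$ we have $\mathrm{coker}\,f_0=\mathcal O_\Gamma(c)$.

If $(\xi,\eta)$ is a local section of $\ker f_0$, then $u$ divides $\eta$, because $(u,q)$ is a regular sequence. Hence $\ker f_0\cong\ker f'$, which is a stable bundle by Lemma 3. Lemma 1 gives a transition which lowers $b$ and $c$ by one each and emits $\Gamma$. The new degrees again form a type, and $n$ has dropped by $c-b$.

Now cancel all equal pairs in a given type. If $b_{\max}\ge2$, apply this move with $b=b_{\max}$. If $b_{\max}=1$ and some $c\ge3$, add $\mathcal O(2)$ to both $B$ and $C$ and apply the move with $b=2$. Since $n$ decreases, the process stops. It can stop only when all $b_i=1$ and all $c_j=2$.

For $(1^5;5)$, the first move leads to $(1^6;2,4)$, to which Lemma 3 applies. ∎

The models of Douglas and Zhou have types $(1^5;5)$ and $(1^4,2^2;4^2)$. The first is the familiar deformation of $TX\oplus\mathcal O$. Both have $n=10$, so part (d) follows.

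### 3.2. The Standard Embedding

Let $T=T\mathbf P^4|_X$, so that $TX=\ker(dG:T\to\mathcal O(5))$. The surjections $T\to\mathcal O(5)$ with stable kernel form a connected family containing $dG$.

Choose general coordinates, and put $G_i=\partial_iG$ and $\Gamma=\{x_3=x_4=0\}\cap X$. The forms $G_0,G_1,G_2$ have finitely many common zeros on $X$. None of them lies on $\Gamma$, because $\Gamma$ is smooth. Take a cubic $h$ which is nonzero at these points, and consider the monad $\mathcal O\to\mathcal O(1)^5\to\mathcal O(5)$ with maps
$$(tx_0,\ tx_1,\ tx_2,\ x_3,\ x_4),\qquad (G_0,\ G_1,\ G_2,\ tG_3+hx_4,\ tG_4-hx_3).$$
Their composition is $5tG=0$. The second map is onto for small $t$, including $t=0$, and the family is flat as in Lemma 2.

For $t\ne0$, rescale the first three summands. The cohomology becomes the kernel of
$$t\,dG+h(x_4dx_3-x_3dx_4):T\to\mathcal O(5).$$
At $t=0$ the cohomology is the kernel of
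$$(G_0,G_1,G_2,h):\mathcal O(1)^3\oplus I_\Gamma(2)\to\mathcal O(5).$$
Its double dual is a bundle of type $(1^3,2;5)$, stable by Lemma 3, and the quotient is $\mathcal O_\Gamma(2)$.

So the standard embedding emits one plane section, and $N$ drops from 100 to 95. By Proposition 4 it is connected to every rank three type with $n\le10$.

### 3.3. Fivebranes on Lines

All of these types have $N$ divisible by five. To reach other values we emit lines, starting from the following thirteen types. The last column is explained after Lemma 5.

| row | type | $n$ | $N$ | values of $N(W)$ used |
|---|---|---|---|---|
| 1 | $(1^6;2^3)$ | 3 | 15 | 6, 8, 9, 11, 12, 15 |
| 2 | $(1^5;2,3)$ | 4 | 25 | 18, 20–22, 25 |
| 3 | $(1^4,2;3^2)$ | 5 | 35 | 27, 29–31, 35 |
| 4 | $(1^3,2^3;3^3)$ | 6 | 45 | 33, 35–37, 39–41 |
| 5 | $(1^2,2^5;3^4)$ | 7 | 55 | 41–47 |
| 6 | $(1,2^7;3^5)$ | 8 | 65 | 47–57 |
| 7 | $(1^2,2^4;3^2,4)$ | 8 | 70 | 59–66 |
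| 8 | $(1,2^6;3^3,4)$ | 9 | 80 | 65–76 |
| 9 | $(1^3,3^3;4^3)$ | 9 | 90 | 77–80, 82–85 |
| 10 | $(1,2^5;3,4^2)$ | 10 | 95 | 81, 83–91 |
| 11 | $(1^2,2^2,3^2;4^3)$ | 10 | 100 | 92–95, 100 |
| 12 | $(1^2,2^3;3,5)$ | 10 | 105 | 97–99 |
| 13 | $(1^3,3^2;4,5)$ | 10 | 110 | 101–105 |

In every row $b_1=1$, $b_2\le2$, $b_{\max}<c_{\min}$ and $n\ge b_{\max}+2$.

Group some of the summands of $C$ into disjoint blocks of size one or two. Assign to each block a line $\ell\subset X$, with the lines pairwise disjoint. We prescribe the rows of $f$ in each block along its line, as follows.

- For a block $(c)$, the row vanishes on $\ell$. The cokernel on $\ell$ is $\mathcal O_\ell(c)$, and we put $\delta=c+1$.
- For a block $(c,c')$ with $c\le c'$, choose $1\le j\le c$. On $\ell$, the two rows are a fixed surjection $B|_\ell\to\mathcal O_\ell(j)$ followed by a fixed subbundle inclusion $\mathcal O_\ell(j)\subset\mathcal O_\ell(c)\oplus\mathcal O_\ell(c')$. The surjection exists because $b_1=1$ and $b_2\le2$. The cokernel is $\mathcal O_\ell(c+c'-j)$, and we put $\delta=c+c'+1-j$. Thus $\delta$ can be any integer from $c'+1$ to $c+c'$.

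Let $L$ be the sum of these cokernels, so that $\chi(L)=\sum\delta$. Let $\mathcal A$ be the affine space of maps $f$ obeying the prescriptions. It is nonempty, since forms on a line extend to $X$.

**Lemma 5.** *For general $f\in\mathcal A$, the cokernel of $f$ is $L$, and $W=\ker f$ is a stable bundle. The vacuum of the given type is therefore connected to $W$ by emission of the lines, and $N(W)=N-\sum\delta$.*

*Proof.* Put $M=\ker(C\to L)$ and $p=\mathrm{rk}\,C$. Every $f\in\mathcal A$ maps $B$ into $M$.

*Surjectivity onto $M$.* All entries of $f$ have positive degree, and $I_\ell(1)$ is globally generated. So the dimension count applies away from the lines, and shows that $f$ is onto there.

Near a point of a line $\ell$ we have $M\cong I_\ell\oplus\mathcal O^{p-1}$, with fiber of dimension $p+1$. For a block of size one, the differences of elements of $\mathcal A$ span all maps from the fiber of $B$ to this fiber. For a block of size two, the component along $\mathcal O_\ell(j)$ is prescribed and onto. On its kernel, of dimension $p+2$, the differences span all maps to the remaining $p$ dimensions.

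In both cases surjectivity fails in codimension three, hence nowhere on $\ell$. Thus $B\to M$ is onto. Since $M$ has projective dimension at most one, $W$ is a bundle.

*Vanishing of $H^0(W^*)$.* We have $H^1(L)=H^2(C)=0$, so $H^2(M)=0$. Also $H^3(B)=0$. Hence $H^3(W)=0$.

*Vanishing of $H^0(W)$.* Fix a plane $\Pi\subset\mathbf P^4$ which misses the lines. The linear forms vanishing on any one line restrict to a basis of the linear forms on $\Pi$. So $f|_\Pi$ is a general matrix of its type. We claim that for such a matrix
$$H^0(\Pi,B)\to H^0(\Pi,C)\big/\,G\cdot H^0(\Pi,C(-5))\quad\text{is injective.}\tag{3.1}$$
Granting this, fix a general $f$. Then (3.1) holds for all planes near $\Pi$. A section of $W$ is a vector of polynomials $\xi$ with $f\xi\equiv0$ modulo $G$. It vanishes on all these planes, so it is zero.

To prove (3.1), work on $\Pi$ and write $B=B'\oplus\mathcal O(1)$. A general map $B'\to C$ is onto, and its kernel $K$ has rank two and $c_1=-1$. The sequence
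$$0\to C^*(-1)\to B'^*(-1)\to K^*(-1)\cong K\to0$$
gives $H^0(K)=0$, so $K$ is stable. Also $H^1(K(-1))$ is the cokernel of $H^0(B'(-1))\to H^0(C(-1))$, and has dimension $n+1$.

The remaining column of $f$ defines a general class $\epsilon\in H^1(K(-1))$. A nonzero element of $H^0(B)$ killed by $f$ would give a linear form $u\ne0$ with $u\epsilon=0$ in $H^1(K)$.

The kernel of multiplication by $u$ is $H^0(K|_{u=0})$. It has dimension one for general $u$, by the Grauert–Mülich theorem [18]. It has dimension at most $b_{\max}+1$ for every $u$, because $K\subset B'$ and $c_1(K)=-1$. The union of these kernels therefore has dimension at most
$$\max\big(2+1,\ 1+(b_{\max}+1)\big)=b_{\max}+2<n+1 .$$
So $\epsilon$ avoids the union, and $H^0(B)\to H^0(C)$ is injective. This proves (3.1) for rows 1–11.

For rows 12 and 13 we must also arrange that $(0,G|_\Pi)$ is not in the image. Here $h^0(B)$ is 24 and 29 respectively. The first row of $f$ maps $H^0(B)$ onto the 10 cubics and the 15 quartics respectively. So the quintics $g$ with $(0,g)$ in the image form a subspace of dimension at most 14, inside the 21-dimensional space of ternary quintics. The latter is an irreducible representation of $GL(3)$, and $G|_\Pi\ne0$. Some $GL(3)$ translate of $f$ therefore omits $(0,G|_\Pi)$. As (3.1) is an open condition, it holds for general $f$.

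Hoppe's criterion and Lemma 1 complete the proof. ∎

The possible values of $\delta$ are:

| block | (2) | (3) | (4) | (2,2) | (2,3) | (3,3) | (3,4) | (4,4) | (3,5) | (4,5) |
|---|---|---|---|---|---|---|---|---|---|---|
| $\delta$ | 3 | 4 | 5 | 3–4 | 4–5 | 4–6 | 5–7 | 5–8 | 6–8 | 6–9 |

Subtracting sums of these from $N$ gives the last column of the first table, with at most four blocks in each case. In row 6, for example, two pairs give $\sum\delta=8,\dots,12$. Two pairs and a single give $12,\dots,16$, and one pair and three singles give $16,\dots,18$.

### 3.4. The Remaining Generation Numbers

Twenty-two integers between 0 and 105 are absent from the first table. We reach them by absorbing some of the $10-n$ plane sections which the vacuum of $W$ contains.

Let $\Gamma$ be an $(a,b)$ curve which misses the lines, with $ab\le10-n$ and $e=a+b\ge3$. Assume that $B$ has at least two summands $\mathcal O(1)$, and at least three if $e>3$.

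Let $\alpha:B\to\mathcal O(1)$ be the projection onto the first of them. If $e=3$, let $\gamma$ be the projection onto the second. If $e>3$, let $\gamma:B\to\mathcal O(e-2)$ combine the second and third projections, with coefficients which have no common zero on $\Gamma$.

The kernel of $(\alpha,\gamma)$ on $\Gamma$ is a bundle of rank $p+1$. By the dimension count, a general $f\in\mathcal A$ maps it onto $C|_\Gamma$. Hence the restrictions of $\alpha$ and $\gamma$ to $W$ are independent at every point of $\Gamma$.

Since $\Lambda^2W^*\cong W$, we may regard $\alpha\wedge\gamma$ as a map $\mathcal O(1-e)\to W$. It is killed by $\alpha$. Lemma 2 now applies with $E=\mathcal O(a)\oplus\mathcal O(b)$, $k=1$, $\varphi=\alpha$ and $\psi=\alpha\wedge\gamma$. It changes $N$ by
$$\Delta N=-\tfrac52\,ab\,(a+b-2).$$
We use the following cases.

| $(a,b)$ | $\Delta N$ | rows | $N(W)$ | new value of $N$ |
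|---|---|---|---|---|
| (1,2) | −5 | 1, 2 | 6, 8, 9, 12, 15, 18, 21, 22 | 1, 3, 4, 7, 10, 13, 16, 17 |
| (1,2) | −5 | 3, 4, 5, 7 | 29, 31, 33, 37, 39, 43, 63 | 24, 26, 28, 32, 34, 38, 58 |
| (1,3) | −15 | 1, 2, 3 | 15, 20, 29 | 0, 5, 14 |
| (2,2) | −20 | 2, 4 | 22, 39 | 2, 19 |
| (1,5) | −50 | 3 | 27 | −23 |
| (1,7) | −105 | 1 | 9 | −96 |

Each case satisfies $ab\le10-n$ and the assumption on $B$. The absolute values in the last column are the twenty-two missing integers. This proves (a).

### 3.5. Three Generations Without Fivebranes

Take row 2 with the blocks $(2)$ and $(3)$, and put $\Lambda=\ell_1\cup\ell_2$. Lemma 5 gives a stable bundle
$$0\to W\to\mathcal O(1)^5\to I_{\ell_1}(2)\oplus I_{\ell_2}(3)\to0,\qquad N(W)=18 .$$
Its fivebranes are $\Lambda$ and six plane sections. We will absorb all of them in two steps.

First we merge $\Lambda$ with three plane sections. The determinant of the normal bundle of $\Lambda$ is $\mathcal O_\Lambda(-2)$, and $H^2(\mathcal O(2))=0$. The Serre construction [18] therefore gives a rank two bundle
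$$0\to\mathcal O(3)\to E\to I_\Lambda(1)\to0,\qquad\det E=\mathcal O(4).$$
The two lines span a hyperplane $\{v=0\}$. Lift $v$ to a section $\sigma_0$ of $E$, and put $\sigma=\sigma_0+g$, with $g$ a general cubic.

Away from $\Lambda$, the zeros of $\sigma$ form a divisor in the surface $S=X\cap\{v=0\}$. On $\Lambda$ the section equals $dv$. It vanishes there only at singular points of $S$, and a hyperplane section of a smooth hypersurface has finitely many of these. So $\sigma$ vanishes on a curve $\Gamma_2$ which meets $\Lambda$ in a finite set. Its degree is $c_2(E)\cdot H=17$.

As $\varepsilon\to0$, the zero cycle of $\varepsilon\sigma_0+g$ tends to $\{v=g=0\}+\ell_1+\ell_2$. This is clear away from $\Lambda$. Near a general point of either line, with local equations $v=w=0$, the section has the form $(\varepsilon+\rho w,\,-\rho v)$ with $\rho$ a unit. So each line occurs with multiplicity one.

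The fivebranes can thus be deformed to $\Gamma_1+\Gamma_2$, where $\Gamma_1=\{u=q=0\}$ is a general $(1,3)$ curve. In particular $\Gamma_1$ misses $\Gamma_2\cup\Lambda$.

Next choose general maps $\alpha,\beta:\mathcal O(1)^5\to\mathcal O(1)$ and $\gamma:\mathcal O(1)^5\to\mathcal O(2)$, and restrict them to $W$. The map $B^*\to W^*$ is onto away from $\Lambda$. Along $\Lambda$ it has rank two, because its cokernel $\mathcal Ext^2(L,\mathcal O)$ is a line bundle on $\Lambda$. Hence $\alpha\wedge\gamma$ has no zeros on $\Gamma_1$, and $\alpha\wedge\beta$ has no zeros on $\Gamma_2$.

Absorbing $\Gamma_1$ by Lemma 2 gives stable bundles $W_t$ with $N=18-15=3$. They are the cohomology of
$$\mathcal O(-3)\xrightarrow{(t\,\alpha\wedge\gamma,\ u,\ q)}W\oplus\mathcal O(-2)\oplus\mathcal O\xrightarrow{(\alpha,\ -q,\ u)}\mathcal O(1).\tag{3.2}$$

Let $x$ be a linear form which has no common zero with $u$ on $\Gamma_2$. On the middle term of (3.2), define
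$$\psi=(\alpha\wedge\beta,\ 0,\ 0),\qquad \varphi=\big(x\alpha+u\beta,\ -t\,\beta(\alpha\wedge\gamma),\ 0\big).$$
The right map of (3.2) kills $\psi$, and $\varphi$ kills the left map. So they induce maps $\psi:\mathcal O(-2)\to W_t$ and $\varphi:W_t\to\mathcal O(2)$, and $\varphi\psi=0$.

At $t=0$, away from $\Gamma_1$, these maps become $\alpha\wedge\beta$ and $x\alpha+u\beta$ on $W$. Neither vanishes anywhere on $\Gamma_2$, and this remains true for small $t$.

Apply Lemma 2 to $W_t$ and $\Gamma_2$, with $e=4$ and $k=2$. Since $k=e/2$, the value of $N$ does not change. The result is a stable rank three bundle $V$ with
$$c_2(V)\cdot H=18+15+17=50=c_2(TX)\cdot H,\qquad N(V)=3 .$$
No fivebranes remain, and (b) is proved.

## 4. Pointlike Transitions

Formula (2.1) allows $N$ to change even when $\Gamma=0$, since $Q$ may be supported at points. The limiting connection depends only on $R$ and does not record the length of $Q$. We now construct one sheaf $R$ which is reached by two families, one with $Q\ne0$ and one with $Q=0$.

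### 4.1. Degenerating the Tangent Bundle

Let $(d_1,d_2,d_3)$ be $(2,3,3)$ or $(3,3,3)$. Put $s=\sum d_a$ and $\mathcal E=\bigoplus\mathcal O(d_a)$. General forms $q=(q_1,q_2,q_3)$ of these degrees cut out a set $P\subset X$ of $5d_1d_2d_3$ reduced points, that is, 90 or 135 points.

The bundle $\Omega_{\mathbf P^4}(k)$ is globally generated for $k\ge2$. Choose general sections $\omega_a\in H^0(\Omega_{\mathbf P^4}(5-d_a))$, and define on $X$
$$\omega=(\omega_1,\omega_2,\omega_3):T\to\mathcal E^*(5),\qquad f_0=\sum_a q_a\omega_a:T\to\mathcal O(5).$$
By the dimension count, $\omega$ is onto outside a set $D$ of codimension at least two which misses $P$. By the same count, $f_0$ has no zeros outside $P$. We obtain a rank three reflexive sheaf
$$0\to R\to T\to I_P(5)\to0 .$$
Outside $D$, the kernel of $\omega$ is spanned by
$$\kappa=\omega_1\wedge\omega_2\wedge\omega_3\in H^0\big(\Lambda^3T^*(15-s)\big)=H^0\big(T(10-s)\big).$$

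**Lemma 6.** *The sheaf $R$ is stable.*

*Proof.* Since $H^2(I_P(5))=H^3(T)=0$, we have $H^3(R)=0$. It remains to show that $H^0(R)=0$.

Let $\xi\in H^0(T)$ satisfy $q\cdot\omega(\xi)=0$. The Koszul complex of $q$ and the vanishing of $H^1(\mathcal O(5-s))$ give
$$\omega(\xi)=q\times w,\qquad w\in H^0(\mathcal E(5-s)).$$

For degrees $(3,3,3)$ this space is zero, so $w=0$. For degrees $(2,3,3)$ we have $w=(0,w_2,w_3)$ with $w_2,w_3$ constant, and
$$\omega_2(\xi)=-w_3q_1,\qquad\omega_3(\xi)=w_2q_1 .$$
By the Euler sequence, $\xi$ extends to a vector field on $\mathbf P^4$. These identities of quadrics then hold on all of $\mathbf P^4$. Each of $\omega_2,\omega_3$ is given by a general antisymmetric $5\times5$ matrix, so it vanishes at a general point of $\mathbf P^4$. There $q_1\ne0$, and again $w=0$.

Thus $\omega(\xi)=0$. Outside $D$, it follows that $\xi$ is $\kappa$ times a section of $\mathcal O(s-10)$. This section extends across $D$, and it vanishes because $s<10$. ∎

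Apply Lemma 1 with $g=dG$. It gives deformations $V_t$ of $TX$, with $N=100$, which degenerate to $(R,0)$. It also gives
$$N(R)=100-|P|.$$

### 4.2. The Other Side

Choose a form $h$ of degree $2s-15$, which is 1 or 3, with no zeros on $P$. Consider
$$\mathcal O(5-s)\xrightarrow{(t\,h\kappa,\ q)}T\oplus\mathcal E(5-s)\xrightarrow{(\omega,\ q\times)}\mathcal E^*(5).\tag{4.1}$$
This is a complex, because $\omega(\kappa)=0$ and $q\times q=0$.

The Koszul complex identifies the cokernel of $q\times$ with $I_P(5)$. The induced map from $T$ to this cokernel is $f_0$, which is onto. So the right map of (4.1) is onto. The left map is injective as a map of sheaves for every $t$, so the cohomology sheaves $V'_t$ form a flat family.

At $t=0$, projection onto $T$ maps the kernel of the right map onto $\ker f_0$. The kernel of this projection is the image of $q$. Hence $V'_0=R$ exactly.

For $t\ne0$ the left map has no zeros, because $h\kappa$ is nonzero on $P$. So $V'_t$ is a rank three bundle, and it is stable for small $t$.

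We have found a second degeneration to $(R,0)$, this time with $Q=0$. By (2.1),
$$c_2(V'_t)=c_2(TX),\qquad N(V'_t)=100-|P|=10\ \text{ or }\ -35 .$$
This proves (c).

As a check, in the first case (4.1) reads
$$\mathcal O(-3)\to T\oplus\mathcal O(-1)\oplus\mathcal O^2\to\mathcal O(3)\oplus\mathcal O(2)^2 .$$
We have $\chi(T)=25$, and $\chi(\mathcal O(k))=5,15,35$ for $k=1,2,3$. These give $\chi(V'_t)=25-5+35-35-30=-10$.

By the convergence theorem quoted in §2.1, the Hermitian Yang–Mills connections on $V_t$ and on $V'_t$ have the same limit. It is smooth away from $P$, and no Yang–Mills energy is lost in reaching it. One generation disappears for each singular point.

## 5. Discussion

We have shown that, on a single Calabi–Yau threefold, the standard embedding is connected to every generation number from 0 to 105. It is also connected to a three-generation model which needs no fivebranes, hidden bundle or quotient. The bundles on both sides of every transition are given explicitly, so the change in $N$ is computed from the index on all of $X$. There is no counterpart here of the singular fiber contributions which had to be argued away in [1].

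The theorem concerns solutions of the classical supersymmetry and anomaly conditions, together with their limits. Its physical reading relies on the usual identification of a zero size instanton with a fivebrane. We have not computed worldsheet or membrane instanton superpotentials. As explained in [1], these may lift some branches and create barriers along some paths. Nor do we claim that the range in (a) is maximal; row 13 itself has $N=110$.

The transitions of §4 take place on a smooth manifold, and so differ from the conifold transitions contemplated in [1]. In rank two, the multiplicity of an isolated point bubble is determined by the reflexive hull [19]. Our examples show that in rank three the same hull can be approached with multiplicity one or zero at each point, and that this choice changes the chirality.

It would be interesting to identify the four-dimensional physics at these points. Reflexive sheaves can define nonsingular $(0,2)$ theories [7], whereas ideal sheaves of points have been associated with nonperturbative light states [8]. The two families of §4 approach the same connection in these two ways, and may provide a simple setting in which to study the relation between them.
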